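\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
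\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\title{\bf Tight teleportation without a shared reference frame:\\ qutrits, and the optimality of the Clifford group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verdon and Vicary showed that perfect tight teleportation under a finite group of reference frame misalignments is governed by unitary error bases which the group permutes up to phase, and they solved the existence problem for a qubit. We solve it for a qutrit: a basis exists exactly when the group acts through the Hessian group of order 216 or the Klein group of order 168. For $n$ qubits we prove that the Clifford group is the unique largest group for which a basis exists, and in every dimension $d$ we bound the order of such a group by $6d^{2\log_2 d+3}$. We also construct bases for two infinite families of simple groups, and determine in all dimensions when an ordinary classical channel is enough.
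\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Teleportation normally requires the two parties to agree on a reference frame~\cite{Bartlett}. Verdon and Vicary~\cite{VV} removed this requirement for certain finite groups of frame transformations. Their scheme is perfect, uses no more entanglement or communication than the usual one, tolerates drift of the frames, and discloses nothing about them. It applies to a representation $\rho:\Gamma\to\U(d)$ exactly when there is an \emph{equivariant unitary error basis}, that is, an orthogonal basis of unitaries permuted up to phase by conjugation. This condition depends only on the image $G$ of $\rho$ in $\PU(d)$, and we call $G$ \emph{admissible} when it holds.

The main classification in~\cite{VV} shows that the admissible groups for $d=2$ are the subgroups of the octahedral group, which is the one-qubit Clifford group. For $d>2$ that paper gives constructions for some permutation representations and a character test for nonexistence, and leaves necessary and sufficient conditions open.

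\paragraph{Main results.}
We extend the qubit theorem in two directions.
\begin{itemize}
\item \emph{Qutrits} (Theorem~\ref{thm:qutrit}). A finite subgroup of $\PU(3)$ is admissible if and only if it is conjugate to a subgroup of the Hessian group (the qutrit Clifford group) or of the Klein group $\PSL(2,7)$. This can be tested one element at a time, using traces.
\item \emph{Any number of qubits} (Theorem~\ref{thm:clifford}). An admissible subgroup of $\PU(2^n)$ has order at most
\[
2^{n^2+2n}\prod_{j=1}^n(4^j-1),
\]
with equality only for conjugates of the Clifford group. No group structure is assumed on the basis.
\end{itemize}
The second result rests on the bound $|G|<6d^{2\log_2d+3}$, valid in every dimension (Theorem~\ref{thm:bound}). The Klein group is the first member of an infinite family: $\PSL(2,q)$ is admissible in dimension $(q-1)/2$ for all prime powers $q\equiv3\pmod 4$, $q\geq 7$. There is a similar family for the Suzuki groups (Theorem~\ref{thm:families}).

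We also complete two partial results of~\cite{VV}. We characterise the representations for which the classical channel can be frame independent (Theorem~\ref{thm:speakable}), and we show that the restriction $d<5$ in their theorem on permutation representations cannot be relaxed (Corollary~\ref{cor:perm}).

\paragraph{Related work.}
The protocol and its reduction to equivariant bases are due to~\cite{VV}, building on Werner~\cite{Werner}. Chiribella et al.~\cite{Chiribella} proved a no-go theorem for continuous groups and ordinary classical channels. The sequel~\cite{VV2} applies equivariant bases of finite subgroups to compact Lie groups. We know of no later classification in a dimension above two, and of no earlier bound of the above kind.

Zhu~\cite{Zhu} classified the operator bases which are permuted doubly transitively, and without phases, by a unitary group. Our trace argument is related to the orbit counting used there, but we allow phases and assume no transitivity. Qutrit unitary error bases form a continuum of inequivalent classes~\cite{Svegborn}, whereas all qubit bases are equivalent to the Pauli basis. Our classification therefore works with the group and never parametrises the bases.

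Two ideas in the order bound come from elsewhere. The entropy inequality in Lemma~\ref{lem:index} is a case of the dynamical strong subadditivity of Roga, Fannes and \.Zyczkowski~\cite{Roga}. Lemma~\ref{lem:halve} adapts the principle that logarithmically many random elements generate a group, as in~\cite{AR}.

\paragraph{Criticism.}
For qutrits we determine every admissible group, but we do not list all of its bases, as~\cite{VV} does for qubits. For $d\geq4$ we do not have a full classification. We find the largest admissible order exactly only when $d=3$ or $d$ is a power of two. The physical assumptions of the scheme are unchanged.

\paragraph{Outlook.}
The symmetries of an error basis are also the gates that carry teleportation corrections to corrections, as in gate teleportation~\cite{GC}. Theorem~\ref{thm:clifford} shows that on $n$ qubits no basis has more such gates than the Pauli basis. In other dimensions the Clifford group need not be the largest (Example~\ref{ex:mersenne}), and the optimum remains to be found.

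\paragraph{Outline.}
Section~\ref{sec:tel} gives an example, recalls the scheme, and derives trace conditions. Section~\ref{sec:speak} treats frame-independent channels. Section~\ref{sec:ueb} contains the qutrit classification, the constructions and the order bounds. One case analysis is deferred to Appendix~\ref{app}.

\section{Reference frame--independent teleportation}\label{sec:tel}

Throughout, $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/7}$. On a qutrit, $Z=\diag(1,\omega,\omega^2)$ and $X$ is the cyclic shift. Logarithms are to base two.

\subsection{Example}

\paragraph{Scenario.}
Alice wishes to teleport a three-level system whose energies are in the ratio $1:2:4$. Her clock differs from Bob's by an unknown number of sevenths of the period. A shift by one seventh acts as $g=\diag(\zeta,\zeta^2,\zeta^4)$. The qutrit Clifford group has no element of order seven, so the Weyl basis $\{X^aZ^b\}$ cannot be used in any orientation.

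\paragraph{The protocol.}
Consider the matrices
\[
C=\frac1{\sqrt7}\begin{pmatrix}1&\omega-1&\omega-1\\ \omega-1&1&\omega-1\\ \omega-1&\omega-1&1\end{pmatrix},
\qquad W_j=g^jZ^2Cg^{-j}\quad(j\in\Z_7).
\]
The matrix $C$ is unitary because $|\omega-1|^2=3=-2\,\mathrm{Re}(\omega-1)$. The six differences of $1,2,4$ are the nonzero residues modulo $7$, so for $j\neq k$
\[
\Tr(W_k^\dag W_j)=\tfrac37\sum_{r=0}^6\zeta^{(j-k)r}=0.
\]
Each $W_j$ has diagonal part $Z^2/\sqrt7$, and so is orthogonal to $\id$ and $Z$. Hence $\{\id,Z,W_0,\dots,W_6\}$ is a unitary error basis. Conjugation by $g$ fixes $\id$ and $Z$ and cycles the other seven elements.

Alice measures in the corresponding entangled basis. She reports the outcomes $\id$ and $Z$ in words, and the outcome $W_j$ by a pulse in the $j$th of seven time slots. If the clock offset makes Bob read $j+k$, then his correction, described in Alice's frame, is $g^{-k}W_{j+k}g^k=W_j$. The state is transferred perfectly using nine messages.

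\subsection{General scheme}

We give the space $\Mat_d$ of $d\times d$ matrices the inner product $\langle A,B\rangle=\Tr(A^\dag B)/d$, and write $\Ad_U(A)=UAU^\dag$. Elements of $\PU(d)$ are written as unitary representatives. The quantity $t(g)=|\Tr g|^2$ does not depend on the representative, and is the trace of $\Ad_g$.

\begin{definition}
A \emph{unitary error basis} (UEB) is an orthonormal basis $\E$ of $\Mat_d$ consisting of unitaries. Its \emph{symmetry group} $\Aut(\E)$ consists of those $g\in\PU(d)$ for which $\Ad_g$ permutes the lines $\C U$, $U\in\E$. Its \emph{kernel} $T(\E)$ is the subgroup fixing every line. A group $G\subset\PU(d)$ is \emph{admissible} if $G\subset\Aut(\E)$ for some UEB $\E$.
\end{definition}

In the scheme of~\cite{VV}, Alice and Bob share an invariant maximally entangled pair of $d$-level systems, and Alice sends one of $d^2$ messages. The frame group may permute the messages. The channel is called \emph{speakable} if this action is trivial, and \emph{unspeakable} otherwise.

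\begin{theorem}[{\cite[Sections 2.2 and 3]{VV}}]\label{thm:VV}
The scheme can be made to succeed for all misalignments if and only if the image $G$ of $\rho$ in $\PU(d)$ is admissible. It can be made to succeed with a speakable channel if and only if $G\subset T(\E)$ for some UEB $\E$.
\end{theorem}

For an orthonormal basis $\{U\}$ of a subspace of $\Mat_d$, the map $A\mapsto\sum_U UAU^\dag$ depends only on the subspace. Evaluating it on matrix units gives, for every UEB,
\begin{equation}\label{eq:twirl}
\sum_{U\in\E}UAU^\dag=d\,\Tr(A)\,\id .
\end{equation}

\subsection{Showing nonexistence}

\begin{lemma}\label{lem:trace}
Let $g\in\Aut(\E)$ have nonzero trace.
\begin{enumerate}
\item[(i)] If $U\in\E$ and $gUg^\dag=\lambda U$, then $\lambda=1$. Consequently $t(g)$ is the number of elements of $\E$ commuting with $g$.
\item[(ii)] If $g$ has an eigenvalue of multiplicity $m$, then $t(g)\leq dm$.
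\item[(iii)] For every $j$, either $t(g^j)=0$ or $t(g^j)\geq t(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take traces in $U^\dag gU=\lambda g$. The matrix of $\Ad_g$ in the basis $\E$ is thus monomial with diagonal entries $0$ or $1$, and its trace is $t(g)$.

For (ii), let $P$ be the eigenprojection. By~\eqref{eq:twirl}, $\sum_U\Tr(PUPU^\dag)=dm^2$. All terms are nonnegative, and each $U$ commuting with $g$ contributes $m$.

Part (iii) follows from (i), since whatever commutes with $g$ commutes with $g^j$.
\end{proof}

\begin{corollary}\label{cor:perm}
In an admissible group of $d\times d$ permutation matrices, no nonidentity element fixes more than $d/2$ points. The natural representation of $S_d$ has an equivariant UEB if and only if $d\leq4$.
\end{corollary}
\begin{proof}
Passing to a power, assume that the element has prime order $r$ and $f>0$ fixed points. It has an eigenvalue of multiplicity $(d-f)/r$, so $f^2\leq d(d-f)/2$, which gives $f\leq d/2$. For a transposition this forces $d\leq4$. Existence for $d\leq4$ is proved in~\cite[Section 4.2]{VV}.
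\end{proof}

The lemma also shows that the qubit classification is unaffected by teleporting many copies together, or by adding an invariant ancilla.

\begin{corollary}
Let $\rho$ be two-dimensional, let $m,k\geq1$, and let $\id_k$ be the trivial representation on $\C^k$. Then $\rho^{\otimes m}\otimes\id_k$ has an equivariant UEB if and only if the image of $\rho$ in $\SO(3)$ lies in an octahedral group.
\end{corollary}
\begin{proof}
Sufficiency follows by taking tensor products of UEBs. Any other finite rotation group contains a rotation $g$ through $2\pi/r$ with $r\geq5$. Then $t(g)=k^2(2\cos\frac\pi r)^{2m}$ exceeds $t(g^2)=k^2(2\cos\frac{2\pi}r)^{2m}>0$, contrary to Lemma~\ref{lem:trace}(iii).
\end{proof}

\section{Speakable channels}\label{sec:speak}

Call a subgroup of $\PU(d)$ \emph{traceless} if all its nonidentity elements have trace zero. Commutativity of a subgroup of $\PU(d)$ is meant up to phase.

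\begin{theorem}\label{thm:speakable}
The scheme can be run with a speakable channel if and only if the image $G$ of $\rho$ in $\PU(d)$ is abelian and traceless.
\end{theorem}
\begin{proof}
The maps $\Ad_g$, $g\in T(\E)$, are diagonal in the basis $\E$, so $T(\E)$ is abelian. If $g\neq1$ then some diagonal entry differs from $1$, and $\Tr g=0$ by Lemma~\ref{lem:trace}(i). This proves necessity.

Conversely, let $G$ be abelian and traceless, and regard $\C^d$ as a representation of the preimage of $G$ in $\SU(d)$. Its character is supported on scalars, so it is isomorphic to its twist by any character $\chi$ of $G$. Hence there is a unitary $V_\chi$ with $gV_\chi g^\dag=\chi(g)V_\chi$ for all $g$. It follows that $\Mat_d$ is the orthogonal sum of the eigenspaces $V_\chi\mathcal C$, where $\mathcal C$ is the algebra of matrices commuting with $G$.

Let $\pi,\pi'$ be irreducible constituents of $\C^d$. The abelian group $G$ has an eigenvector in the space of linear maps $\pi\to\pi'$, so by Schur's lemma $\pi'$ is a twist of $\pi$. All constituents therefore have the same dimension $r$ and the same multiplicity $m$. If there are $z$ of them, then $\mathcal C=\mathcal D_z\otimes\Mat_m\otimes\id_r$, where $\mathcal D_z$ is the algebra of diagonal $z\times z$ matrices. Tensoring the $z$ Fourier characters with a UEB of $\Mat_m$ gives an orthonormal basis of $\mathcal C$ consisting of unitaries. Its translates by the $V_\chi$ form a UEB $\E$ with $G\subset T(\E)$.
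\end{proof}

For $d=2$ this recovers the groups $1,\Z_2,D_2$ of~\cite{VV}. Distinct elements of $T(\E)$ are orthogonal, so $T(\E)$ and $\Aut(\E)$ are finite. For any subgroup $N\subset T(\E)$, averaging $t$ over $N$ gives
\begin{equation}\label{eq:comm}
\dim\{A\in\Mat_d: A\text{ commutes with }N\}=d^2/|N|.
\end{equation}
In particular, $|T(\E)|$ divides $d^2$.

\section{Equivariant unitary error bases}\label{sec:ueb}

\subsection{Classification for qutrits}

The \emph{Hessian group} is the normaliser of $\langle X,Z\rangle$ in $\PU(3)$. It is isomorphic to $\Z_3^2\rtimes\SL(2,3)$. The \emph{Klein group} is the image of a three-dimensional irreducible representation of $\PSL(2,7)$.

\begin{theorem}[Classification for qutrits]\label{thm:qutrit}
For a finite group $G\subset\PU(3)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is admissible.
\item[(b)] Every nonidentity element of $G$ is conjugate in $\PU(3)$ to an entry of Table~\ref{tab} or its inverse.
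\item[(c)] $G$ is conjugate to a subgroup of the Hessian group or of the Klein group.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{Possible symmetries of a qutrit UEB. The last column determines the element up to conjugacy and inversion.}\label{tab}
\medskip
\begin{tabular}{clc}
\hline\hline
Order & Representative & $(t(g),t(g^2))$\\
\hline
2 & $\diag(1,1,-1)$ & $(1,9)$\\
3 & $\diag(1,\omega,\omega^2)$ & $(0,0)$\\
3 & $\diag(1,1,\omega)$ & $(3,3)$\\
4 & $\diag(1,i,-i)$ & $(1,1)$\\
6 & $\diag(1,-1,\omega)$ & $(1,3)$\\
7 & $\diag(\zeta,\zeta^2,\zeta^4)$ & $(2,2)$\\
\hline\hline
\end{tabular}
\end{table}

The Hessian group preserves the Weyl basis. The Klein group is admissible by the case $q=7$ of Theorem~\ref{thm:families}, whose proof is independent of this subsection. So (c) implies (a). For the other implications we use the following classical result.

\begin{theorem}[{Blichfeldt~\cite[Chapter V]{Blichfeldt}}]\label{thm:blich}
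Up to conjugacy, a finite subgroup of $\PU(3)$ is reducible, or monomial, or one of six primitive groups: the Hessian group, its subgroups of orders $36$ and $72$, the Klein group, $A_5$ and $A_6$.
\end{theorem}

\subsubsection{Cyclic subgroups of $\PU(3)$}

\begin{proposition}\label{prop:cyclic}
Condition (a) implies condition (b).
\end{proposition}
\begin{proof}
A nonidentity element has a simple eigenvalue, so Lemma~\ref{lem:trace} gives $t(g)\in\{0,1,2,3\}$. Take $\det g=1$, and put $z=\Tr g$, $t=t(g)$ and $u=z^3+\bar z^3$. The characteristic polynomial of $g$ is $x^3-zx^2+\bar zx-1$. Thus $\Tr g^2=z^2-2\bar z$, and
\begin{equation}\label{eq:t2}
t(g^2)=t^2+4t-2u .
\end{equation}
The pair $(t,t(g^2))$ determines $z^3$ up to complex conjugation, and hence $g$ up to conjugacy and inversion. Moreover $u$ is a rational algebraic integer, so $t(g^2)\equiv t\pmod2$. We know that $t(g^2)\in\{0,1,2,3,9\}$, and the value $9$ means that $g$ is an involution, in which case $t=1$.
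\begin{itemize}
\item If $t=0$, then $u=0$ and $t(g^2)=0$.
\item If $t=1$, then $t(g^2)\in\{1,3,9\}$ by parity.
\item If $t=2$, then $t(g^2)\in\{0,2\}$. The value $0$ needs $u=6$, but $|u|\leq2\cdot2^{3/2}<6$.
\item If $t=3$, then $t(g^2)=3$ by parity and Lemma~\ref{lem:trace}(iii).
\end{itemize}
These are the six rows of the table.
\end{proof}

We will use repeatedly that, under (b), an element with a repeated eigenvalue has order at most three.

\subsubsection{Monomial subgroups of $\PU(3)$}

Let $\Mon_r\subset\PU(3)$ be the image of the monomial matrices whose nonzero entries are $r$th roots of unity, and let $\Delta_r\cong\Z_r^2$ be its diagonal subgroup. Write $\sigma_x,\sigma_y,\sigma_z$ for the Pauli matrices and $Q_8=\langle i\sigma_y,i\sigma_z\rangle$. Fix an element $\kappa$ of order three in the binary tetrahedral group containing $Q_8$. Four groups will occur:
\begin{gather*}
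\Mon_2\cong S_4,\qquad \Mon_3\ \text{of order }54,\qquad
F=\langle\diag(\zeta,\zeta^2,\zeta^4),X\rangle\ \text{of order }21,\\
R=\{h\oplus1: h\in Q_8\langle\omega\kappa\rangle\}\cong\SL(2,3).
\end{gather*}
The possible choices of $\kappa$ are conjugate in the binary octahedral group, so $R$ is well defined up to conjugacy.

\begin{lemma}\label{lem:diag}
A diagonal group $D$ satisfying (b) lies in $\Delta_2$ or $\Delta_3$, or is cyclic of order $4$, $6$ or $7$.
\end{lemma}
\begin{proof}
The group has an element whose order is its exponent $r$. So $r\in\{1,2,3,4,6,7\}$ and $D\subset\Delta_r$. Suppose $r\in\{4,6,7\}$ and $D$ is not cyclic. Then $D\supset\Delta_p$ for a prime $p$ dividing $r$. If $r=7$, then $D$ contains $\diag(1,1,\zeta)$. Otherwise, after permuting coordinates, it contains one of
\begin{align*}
\diag(1,i,-i)\diag(1,1,-1)&=\diag(1,i,i),\\
\diag(1,-1,\omega)\diag(1,-1,-1)&=\diag(1,1,-\omega),\\
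\diag(1,-1,\omega)\diag(1,\omega,\omega^2)&=\diag(1,-\omega,1).
\end{align*}
Each of these elements has a repeated eigenvalue and order greater than three.
\end{proof}

\begin{proposition}\label{prop:mon}
A monomial group $G$ satisfying (b) is conjugate to a subgroup of $\Mon_2$, $\Mon_3$, $F$ or $R$.
\end{proposition}
\begin{proof}
Let $D$ be the diagonal subgroup, so that $G/D\subset S_3$. We are free to permute coordinates and to conjugate by diagonal unitaries. If $G/D$ has order three, we may thereby assume $G=D\langle X\rangle$. If $G/D$ has order two or six, we may assume that $G$ is generated over $D$ by the first, or by both, of
\[
s=\begin{pmatrix}0&1&0\\ c&0&0\\0&0&1\end{pmatrix},\qquad
s'=\begin{pmatrix}1&0&0\\0&0&1\\0&c'&0\end{pmatrix}.
\]
The squares of these generators, $\diag(c,c,1)$ and $\diag(1,c',c')$, lie in $D$. We go through the cases of Lemma~\ref{lem:diag}.

\emph{$D\subset\Delta_r$ with $r\in\{2,3\}$.} Then $c$ and $c'$, where present, are $r$th roots of unity. So $G\subset\Mon_r$.

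\emph{$D\cong\Z_4$.} We may take $D=\langle\diag(i,-i,1)\rangle$. Its unique involution singles out the third coordinate, so either $G=D$, or $G=D\langle s\rangle$ with $c=\pm1$. On the first two coordinates, $G$ is $\langle i\sigma_z\rangle$, $\langle i\sigma_z,\sigma_x\rangle$ or $Q_8$. The first two groups are conjugate to subgroups of $\langle i\sigma_y,\sigma_x\rangle$, which consists of signed permutation matrices, so $G$ is conjugate into $\Mon_2$. In the third case $G\subset R$.

\emph{$D\cong\Z_6$.} The square and the cube of $\diag(1,-1,\omega)$ single out different coordinates. Both coordinates are fixed by $G/D$, so $G=D$. This is conjugate to $\langle\sigma_x\oplus\omega\rangle\subset\Mon_3$.

\emph{$D\cong\Z_7$.} We may take $D=\langle\diag(\zeta,\zeta^2,\zeta^4)\rangle$. Suppose a transposition normalises $D$. The product of the generator with its transposed copy is then a nonidentity element of $D$ with a repeated eigenvalue, which is impossible. So $|G/D|\in\{1,3\}$ and $G\subset F$.
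\end{proof}

\subsubsection{Other subgroups of $\PU(3)$}

\begin{proposition}\label{prop:red}
A reducible group $G$ satisfying (b) is conjugate to a monomial group or to $R$.
\end{proposition}
\begin{proof}
Write $G=\{h\oplus1:h\in\tilde G\}$ with $\tilde G\subset\U(2)$ finite. If the image of $\tilde G$ in $\SO(3)$ is cyclic or dihedral, it preserves an axis and $G$ is monomial in a suitable basis. Otherwise the image is $A_4$, $S_4$ or $A_5$. The commutator subgroup of $\tilde G$ then lies in $\SU(2)$ and contains a lift of an involution, so it contains $-\id$.

The group $\tilde G$ cannot contain $-\kappa'$ with $\kappa'\in\SU(2)$ of order three, because $t(-\kappa'\oplus1)=4$. This excludes $S_4$ and $A_5$, whose commutator subgroups contain elements of order three.

For $A_4$, the commutator subgroup of $\tilde G$ is $Q_8$ after conjugation. The scalars in $\tilde G$ form a cyclic group of order at most three containing $-\id$, so they are $\pm\id$. Hence $|\tilde G|=24$ and $\tilde G=Q_8\langle h\rangle$ with $h$ of order three. Write $h=\omega^j\kappa'$, with $\kappa'$ of order three in the binary tetrahedral group. The previous paragraph excludes $j\equiv0\pmod 3$. Inverting $h$ if necessary gives $j=1$, so $G$ is conjugate to $R$.
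\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qutrit}]
It remains to deduce (c) from (b). The groups $A_5$ and $A_6$ have elements of order five, and the other primitive groups satisfy (c). By Propositions~\ref{prop:mon} and~\ref{prop:red}, it is enough to check (c) for $\Mon_2$, $\Mon_3$, $F$ and $R$.

Permutation matrices and $\diag(1,1,\omega)$ normalise $\langle X,Z\rangle$, so $\Mon_3$ lies in the Hessian group. Next, the Hessian group has a subgroup isomorphic to $\SL(2,3)$, and the Klein group has a subgroup isomorphic to $S_4$ and one of order $21$. These three subgroups are admissible, so they satisfy (b), and by their orders they are not primitive. Each is therefore conjugate into one of our four groups. Comparing orders, and using $S_4\not\cong\SL(2,3)$, we see that they are conjugate to $R$, $\Mon_2$ and $F$ respectively.
\end{proof}

\subsection{Higher dimensions}

\subsubsection{Constructions for simple groups}

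\begin{theorem}\label{thm:families}
The following representations have equivariant UEBs.
\begin{enumerate}
\item[(i)] The irreducible representations of $\PSL(2,q)$ of dimension $d=(q-1)/2$, for prime powers $q\geq7$ with $q\equiv3\pmod4$. The orbit sizes are $1,q+1,\dots,q+1$.
\item[(ii)] The irreducible representations of the Suzuki group $\Sz(q)$ of dimension $d=(q-1)\sqrt{q/2}$, for $q=2^{2m+1}\geq8$. The orbit sizes are $1,q^2+1,\dots,q^2+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use standard facts about these groups, including the existence of the stated representations $\rho$; see~\cite[Section 5.2]{FH} and~\cite{Suzuki}. In each case $G$ acts doubly transitively, and a point stabiliser is a Frobenius group $B=Q\rtimes A$ of index $|Q|+1$. The complement $A$ is cyclic of odd order. It is the stabiliser of two points, and an element exchanging those points inverts it. The pair $(|Q|,|A|)$ is $(q,\frac{q-1}2)$ in (i) and $(q^2,q-1)$ in (ii). In both cases
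\begin{equation}\label{eq:count}
d^2=1+\tfrac12(|A|-1)(|Q|+1).
\end{equation}

Regard characters $\theta$ of $A$ as characters of $B$. By Mackey's formula, $\Ind_B^G\theta$ and $\Ind_B^G\theta'$ have character inner product $\delta_{\theta,\theta'}+\delta_{\theta^{-1},\theta'}$. As $|A|$ is odd, $\Ind_B^G\theta$ is irreducible for $\theta\neq1$, and it determines the pair $\{\theta,\theta^{-1}\}$. For $\theta=1$ the constituents have dimensions $1$ and $|Q|$.

Since $1<d<|Q|$, the representation $\rho$ occurs in none of these. By Frobenius reciprocity it has no nonzero $Q$-fixed vector. Irreducible representations of a Frobenius group that are nontrivial on the kernel are induced from the kernel~\cite[Theorem 6.34]{Isaacs}, so $\rho|_B$ is induced from $Q$. Thus there are mutually orthogonal projections $P_a$, $a\in A$, which sum to $\id$, commute with $\rho(Q)$, and satisfy $\rho(a')P_a\rho(a')^\dag=P_{a'a}$. The matrices
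\[
Z_\theta=\sum_{a\in A}\theta(a)^{-1}P_a
\]
are unitary, and $\rho(h)Z_\theta\rho(h)^\dag=\theta(h)Z_\theta$ for all $h\in B$.

For $\theta\neq1$, the rule $g\otimes1\mapsto\rho(g)Z_\theta\rho(g)^\dag$ defines an intertwiner $\Ind_B^G\theta\to\Mat_d$. By Schur's lemma it is a multiple of an isometry. So the conjugates of $Z_\theta$ by coset representatives of $B$ are $|Q|+1$ orthonormal unitaries, permuted up to phase by $G$.

Choose one $\theta$ from each inverse pair of nontrivial characters. The resulting sets span inequivalent nontrivial irreducible representations, so they are orthogonal to each other and to $\id$. By~\eqref{eq:count}, together with $\id$ they form a UEB.
\end{proof}

\subsubsection{Bounding the order}

Fix a UEB $\E$ and write $T=T(\E)$. We bound $|\Aut(\E)|$ by descending through centralisers of basis elements. An entropy controls the index at each step, and a dimension controls the number of steps.

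\begin{definition}
Let $H\subset\Aut(\E)$ be a subgroup. Viewing unitaries as unit vectors in the Hilbert space $\Mat_d$, put
\[
\sigma_H=\frac1{|H|}\sum_{h\in H}\proj h,\qquad s(H)=S(\sigma_H),\qquad b(H)=\operatorname{rank}\sigma_H,\qquad \mu(H)=\frac{|H|}{2^{s(H)}},
\]
where $S$ is the von Neumann entropy. For $U\in\E$, put $H_U=\{h\in H:hU=Uh\}$.
\end{definition}

Thus $b(H)$ is the dimension of the algebra spanned by $H$, and $2^{s(H)}\leq b(H)\leq d^2$. In particular $|H|\leq d^2\mu(H)$. The trivial group has $\mu=1$.

\begin{lemma}\label{lem:index}
For every $U\in\E$ we have $\mu(H)\leq2^{s(H)}\mu(H_U)\leq b(H)\mu(H_U)$.
\end{lemma}
\begin{proof}
Let $K=H_U$, and let $L\subset H$ be the stabiliser of the line $\C U$. Distinct cosets of $K$ in $L$ lie in distinct eigenspaces of $\Ad_U$. So $\sigma_L$ is a uniform mixture of translates of $\sigma_K$ with orthogonal supports, and
\begin{equation}\label{eq:phase}
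s(L)=s(K)+\log|L:K|.
\end{equation}

Left and right multiplication by $h\in H$ are unitary operators on $\Mat_d$. Let $\mathcal L$ and $\mathcal R$ be the commuting channels on states of $\Mat_d$ which average over these two actions. Put $\tau=|L|^{-1}\sum_{l\in L}\proj{lU}$. Since $lU$ is proportional to $Ul$,
\[
S(\tau)=s(L),\qquad S(\mathcal L\tau)=S(\mathcal R\tau)=s(H).
\]
For any state $\nu$, the relative entropy $D(\nu\|\mathcal L\nu)$ equals $S(\mathcal L\nu)-S(\nu)$, because $\log\mathcal L\nu$ is invariant under the left action. Relative entropy does not increase under channels~\cite{Lindblad}, so $D(\mathcal R\tau\|\mathcal L\mathcal R\tau)\leq D(\tau\|\mathcal L\tau)$. That is,
\begin{equation}\label{eq:ssa}
S(\mathcal L\mathcal R\tau)\leq2s(H)-s(L).
\end{equation}

On the other hand, $\mathcal L\mathcal R\tau$ is the uniform mixture of the vectors $hUh'$ with $h,h'\in H$. It therefore equals $\mathcal L\nu$, where $\nu$ is the uniform mixture of the vectors $hUh^\dag$. These vectors span $|H:L|$ mutually orthogonal lines, since $H$ permutes the lines of $\E$. By concavity of entropy,
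\[
S(\mathcal L\mathcal R\tau)\geq S(\nu)=\log|H:L|.
\]
Combining this with~\eqref{eq:phase} and~\eqref{eq:ssa} gives $\log|H:K|\leq2s(H)-s(K)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:halve}
For every subgroup $H\subset\Aut(\E)$ there is $U\in\E$ with
\[
b(H_U)\leq\lceil b(H)/2\rceil\qquad\text{and}\qquad |T\cap H_U|\leq\max\{1,\tfrac12|T\cap H|\}.
\]
\end{lemma}
\begin{proof}
Let $W$ be the space of traceless matrices in the span of $H$, so that $\dim W=b(H)-1$. Let $\Pi$ be the orthogonal projection of $\Mat_d$ onto $W$, and let $f(U)$ be the real part of the trace of $\Pi\Ad_U$. By~\eqref{eq:twirl}, $\sum_{U\in\E}f(U)=0$.

Let $w$ be the dimension of the subspace of $W$ fixed by $\Ad_U$. Extending an orthonormal basis of this subspace to one of $W$ shows that $f(U)\geq w-(\dim W-w)$. Also $b(H_U)\leq w+1$. Hence the first inequality holds for every $U$ with $f(U)\leq0$, and such a $U$ exists. If $N=T\cap H$ is trivial, we are done.

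Otherwise, let $\E_0\subsetneq\E$ consist of the elements commuting with $N$. Since $N$ acts diagonally on $\E$, this is an orthonormal basis of the algebra of matrices commuting with $N$. So are $\{U^\dag\}_{U\in\E_0}$ and $\{VU\}_{U\in\E_0}$, for any $V\in\E_0$. The operator $\Phi=\sum_{U\in\E_0}\Ad_U$ is therefore self-adjoint and satisfies $\Phi^2=|\E_0|\Phi$, so it is positive semidefinite. It follows that $\sum_{U\in\E_0}f(U)\geq0$. Hence some $U\notin\E_0$ has $f(U)\leq0$, and for this $U$ the group $T\cap H_U$ is a proper subgroup of $N$.
\end{proof}

\begin{theorem}\label{thm:bound}
Every admissible group $G\subset\PU(d)$ satisfies
\[
|G|\leq d^2\prod_{j\geq0}\left\lceil\frac{d^2}{2^j}\right\rceil<6\,d^{\,2\log d+3}.
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:index} and~\ref{lem:halve} give, by induction on $b(H)$,
\begin{equation}\label{eq:mu}
\mu(H)\leq\prod_{j\geq0}\lceil b(H)/2^j\rceil .
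\end{equation}
The first inequality follows. For the second, put $x=2\log d$ and $k=\lceil x\rceil$. The factors with $j\geq k$ equal $1$. For $j<k$ we have $\lceil2^{x-j}\rceil\leq2^{x-j}(1+2^{-(k-1-j)})$, and $\prod_{i\geq0}(1+2^{-i})<5$. With $\epsilon=k-x$,
\[
\sum_{j=0}^{k-1}(x-j)=\frac{x(x+1)}2+\frac{\epsilon(1-\epsilon)}2\leq\frac{x(x+1)}2+\frac18 .
\]
So the middle expression is less than $5\cdot2^{1/8}\cdot2^{x(x+3)/2}$.
\end{proof}

\subsubsection{Optimality of the Clifford group}

Let $d=2^n$ with $n\geq1$. The Clifford group $\Cl_n\subset\PU(d)$ is the symmetry group of the $n$-qubit Pauli basis. Put $\beta_n=2^{2n^2+3n}$, which is the value of the first bound in Theorem~\ref{thm:bound}. The standard order formula~\cite{CRSS} reads
\[
|\Cl_n|=2^{n^2+2n}\prod_{j=1}^n(4^j-1)=\beta_n\prod_{j=1}^n(1-4^{-j})>\tfrac23\beta_n,
\]
where the inequality holds because $\sum_{j=1}^n4^{-j}<\frac13$. To close the remaining gap we improve the last two steps of the descent. There~\eqref{eq:mu} gives $\mu(H)\leq8$, and Appendix~\ref{app} proves the following.

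\begin{lemma}\label{lem:last}
Let $d$ be a power of two. If $H\subset\Aut(\E)$ has $b(H)\leq4$ and $|T\cap H|\leq2$, then $\mu(H)\leq16/3$.
\end{lemma}

\begin{theorem}[Optimality of the Clifford group]\label{thm:clifford}
Let $\E$ be a UEB in dimension $2^n$. Either $\E$ is unitarily conjugate to the Pauli basis up to phases, or $|\Aut(\E)|\leq\frac23\beta_n$. Hence every admissible $G\subset\PU(2^n)$ satisfies $|G|\leq|\Cl_n|$, with equality if and only if $G$ is conjugate to $\Cl_n$.
\end{theorem}
\begin{proof}
Put $G=\Aut(\E)$ and $k=2n$, so that $\beta_n=2^k\prod_{j=1}^k2^j$. Recall that $|T|$ divides $2^k$.

\emph{Case $|T|\leq2^{k-1}$.} Starting from $H_k=G$, Lemma~\ref{lem:halve} gives a chain $H_k\supset\dots\supset H_2$ with $b(H_j)\leq2^j$ and $|T\cap H_j|\leq2^{j-1}$. By Lemmas~\ref{lem:index} and~\ref{lem:last},
\[
|G|\leq2^k\mu(G)\leq2^k\Bigl(\prod_{j=3}^k2^j\Bigr)\mu(H_2)=\frac{\beta_n}8\,\mu(H_2)\leq\tfrac23\beta_n .
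\]

\emph{Case $|T|=2^k$.} By~\eqref{eq:comm}, only scalars commute with $T$. So any joint eigenspace of $T$ in $\Mat_d$ that contains a unitary is one-dimensional. Now $T$ and $\E$ are both bases of unitary joint eigenvectors, so they agree up to phases.

Suppose some $U\in\E$ has order at least four in $T$. Applying~\eqref{eq:comm} to $\langle U\rangle$ gives $b(G_U)\leq2^{k-2}$. By Lemma~\ref{lem:index} and~\eqref{eq:mu},
\[
|G|\leq2^k\cdot2^k\prod_{j=1}^{k-2}2^j=\beta_n/2^{k-1}\leq\tfrac12\beta_n .
\]
Otherwise $T\cong\Z_2^{2n}$. Choose representatives squaring to $\id$. Any two commute or anticommute, and this defines a nondegenerate alternating form on $T$. A symplectic basis gives $n$ pairs of unitaries obeying the relations of $\sigma_x$ and $\sigma_z$ on $n$ qubits. These relations have a unique representation of dimension $2^n$, so $T$ is conjugate to the Pauli group.
\end{proof}

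The analogous statement fails in some other dimensions.

\begin{example}\label{ex:mersenne}
Let $\mathrm{GL}(k,2)$, $k\geq2$, permute the $d=2^k-1$ nonzero vectors of $\mathbb F_2^k$. We apply Werner's shift-and-multiply construction~\cite{Werner} with a known two-valued Hadamard matrix~\cite{Szollosi}. For a nonzero vector $x$, let $L_x$ be the permutation matrix which fixes $x$ and sends $y\mapsto x+y$ for $y\neq x$. For a nonzero linear functional $\phi$, with values read in $\{0,1\}$, let $D_\phi$ be diagonal with entries $\alpha^{\phi(y)}$, where $|\alpha|=1$ and $\mathrm{Re}\,\alpha=2^{1-k}-1$.

Distinct $L_x$ have disjoint supports, and for $\phi\neq\phi'$
\[
\Tr(D_\phi^\dag D_{\phi'})=2^{k-1}-1+2^{k-1}\,\mathrm{Re}\,\alpha=0 .
\]
So the $L_xD_\phi$ form a UEB, which $\mathrm{GL}(k,2)$ permutes. For $k=7$ this group has order greater than $2^{47}$. The Clifford group in dimension $127$ has order $127^3(127^2-1)<2^{35}$.
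\end{example}

\appendix
\section{Groups spanning at most four dimensions}\label{app}

We prove Lemma~\ref{lem:last}, beginning with symmetries that have only two eigenvalues.

\begin{lemma}\label{lem:two}
Let $g\in\Aut(\E)$ have order $r$ and exactly two eigenvalues, of multiplicities $pd\leq(1-p)d$. Then $r\leq4$. For $r=2,3,4$ we have $p\geq\frac14,\frac13,\frac12$ respectively. If $r=4$, then $g^2\in T$.
\end{lemma}
\begin{proof}
Replacing $g$ by another generator of $\langle g\rangle$, assume that the eigenvalues have ratio $e^{2\pi i/r}$. By Lemma~\ref{lem:trace}(ii),
\[
t(g)/d^2=1-4p(1-p)\sin^2(\pi/r)\leq p .
\]
This gives $4p\sin^2(\pi/r)\geq1$, and the bounds follow because $p\leq\frac12$.

If $r=4$, then $g^2$ is represented by a traceless Hermitian involution $J$ with the same eigenspaces as $g$. Since $t(g)=d^2/2$, half of the elements of $\E$ commute with $J$. By~\eqref{eq:twirl}, $\sum_U\langle J,UJU^\dag\rangle=0$, and every term is at least $-1$. So the other half anticommute with $J$.
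\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Suppose $\mu(H)>16/3$. Take $U$ as in Lemma~\ref{lem:halve} and put $K=H_U$. Then $b(K)\leq2$ and $T\cap K=1$. Lemma~\ref{lem:index} gives $\mu(K)>4/3$, so $K$ is nontrivial.

The elements of $K$ have two common eigenspaces, and the ratio of eigenvalues embeds $K$ in $\U(1)$. So $K=\langle g\rangle$ is cyclic, of order $r\in\{2,3\}$ by Lemma~\ref{lem:two}. The nonzero eigenvalues of $\sigma_K$ are $p$ and $1-p$, whence $\mu(K)=r\,p^p(1-p)^{1-p}$. This is decreasing in $p\in(0,\frac12]$. For $r=2$ it is at most $3^{3/4}/2<4/3$. Therefore $r=3$, $p\geq\frac13$ and $\mu(K)\leq2^{2/3}<8/5$. Lemma~\ref{lem:index} now gives $2^{s(H)}>10/3$, so $|H|>160/9$. We conclude that
\begin{equation}\label{eq:large}
b(H)=4,\qquad|H|\geq18,\qquad|H:K|\geq6 .
\end{equation}
The span of $H$ is a four-dimensional $*$-algebra, so it is isomorphic to $\Mat_2$ or $\C^4$.

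\emph{The span is $\Mat_2$.} Then $H$ embeds in $\SO(3)$. Its nonidentity elements have two eigenvalues, and hence order at most four. Since $|H|\geq18$, we have $H\cong S_4$. The squares of the elements of order four give three nonidentity elements of $T\cap H$, a contradiction.

\emph{The span is $\C^4$.} Then $H$ is abelian. Let $P_1,\dots,P_4$ be the minimal projections of its span. The group $H$ acts on $P_a\Mat_dP_b$ by a character $\chi_{ab}$.

For $V\in\E$, let $L_V\subset H$ be the stabiliser of the line $\C V$, acting on it by the character $\xi_V$. Let $V_\chi$ be the component of $V$ on which $H$ acts by $\chi$. Orthogonality of $\E$ gives
\begin{equation}\label{eq:weight}
\|V_\chi\|^2=\frac1{|H|}\sum_{h\in H}\overline{\chi(h)}\,\langle V,hVh^\dag\rangle=
\begin{cases}1/|H:L_V|&\text{if $\chi$ extends $\xi_V$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Note that $K=\ker\xi_U$.

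Suppose first that some $P_a$ is an eigenprojection of $g$. Then $U$ commutes with $P_a$, so $\|P_aUP_a\|^2\geq p\geq\frac13$. Applying~\eqref{eq:weight} to the trivial character gives $L_U=K$ and $|H:K|\leq3$, contrary to~\eqref{eq:large}.

We may therefore assume that the eigenprojections of $g$ are $P_1+P_2$ and $P_3+P_4$. The characters of $H$ which occur in $\Mat_d$ and are trivial on $K$ are
\begin{equation}\label{eq:five}
1,\quad\chi_{12},\quad\chi_{21},\quad\chi_{34},\quad\chi_{43}.
\end{equation}
By~\eqref{eq:weight}, $m=|H:L_U|$ is the number of nonzero components of $U$, so $m\leq5$. Then~\eqref{eq:large} shows that $L_U\neq K$, so $\xi_U$ is nontrivial and every block $P_aUP_a$ vanishes. By unitarity the blocks $12$, $21$, $34$, $43$ of $U$ are all nonzero, and the squared norm of each is a multiple of $1/d$. The last four characters in~\eqref{eq:five} thus all extend $\xi_U$. Since $\chi_{21}=\chi_{12}^{-1}$, the character $\xi_U$ has order two. Hence $|L_U|=6$ and $m\in\{3,4\}$. If $m=3$, then~\eqref{eq:weight} makes $\frac13$ a multiple of $1/d$, which is impossible when $d$ is a power of two.

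This leaves $m=4$, so that $H=K\times H'$ with $|H'|=8$. Let $l$ be the involution in $L_U$. The last four characters in~\eqref{eq:five} take the value $-1$ at $l$. Suppose $P_a$ and $P_b$ lie in the same eigenspace of $l$, so that $\chi_{ab}(l)=1$. Let $\chi'$ be the character which is trivial on $K$ and equals $\chi_{ab}$ on $H'$.

The character $\chi_{ab}$ occurs in some $V\in\E$. We have $L_V=(L_V\cap K)\times(L_V\cap H')$, and $\xi_V$ is trivial on the first factor by Lemma~\ref{lem:trace}(i), since $g$ and $g^2$ have nonzero trace. So $\chi'$ also extends $\xi_V$, and by~\eqref{eq:weight} it occurs in $\Mat_d$. It therefore appears in~\eqref{eq:five}, and $\chi'(l)=1$ forces $\chi'=1$.

Thus $H'$ acts by scalars on each of the two eigenspaces of $l$. It is then cyclic of order eight, with a generator having two eigenvalues. This contradicts Lemma~\ref{lem:two}.
\end{proof}

\end{document}
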